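# A short proof of the $k^{1-1/h}$ approximation for intersection covering problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an intersection covering problem, the same $k$ requests must be served in each of $h$ layers at minimum total cost. Cygan, Grandoni, Leonardi, Mucha, Pilipczuk and Sankowski gave $\tilde O(k^{1-1/h})$-approximations for the set cover, facility location, spanning tree, Steiner tree and TSP versions. We give a simpler proof with better bounds. For set cover and facility location, one greedy loop and one counting argument replace their recursion, and the logarithmic factor disappears. For trees and tours, a volume bound replaces their induction on layers.

## 1. Previous results and what is new

In **Intersection $k$-Facility Location** we are given a set $C$ of clients and disjoint sets $F_1,\dots,F_h$ of facilities, called *layers*. There are opening costs $o(f)\ge 0$ and connection costs $w(c,f)\in[0,\infty]$, which need not be metric. A solution chooses $k$ clients and assigns each of them to one facility in every layer. It pays the connection cost of every assignment, and it pays once to open each facility it uses. **Intersection $k$-Set Cover** is the case $w(c,f)\in\{0,\infty\}$. Let $N$ be the total number of clients and facilities.

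In **Intersection $k$-Steiner Tree** we are given a connected graph, a set $W$ of terminals, and $h$ nonnegative edge-length functions. A solution consists of $h$ trees having at least $k$ terminals in common. It pays for the $i$th tree with the $i$th length function. **Intersection $k$-MST** is the case in which every vertex is a terminal. **Intersection $k$-TSP** asks for tours in the $h$ shortest-path metrics instead of trees.

We write $\mathrm{opt}$ for the optimal cost and assume that it is finite.

### Previous results

Cygan et al. [3] introduced these problems and proved that all of them have $\tilde O(k^{1-1/h})$-approximations. Their result has two parts.

* **Facility location and set cover** [3, Theorems 1 and 2]: ratio $4k^{1-1/h}\log^{1/h}k$ in time $N^{O(h)}$.
* **$k$-MST** [3, Theorem 3]: ratio $16k^{1-1/h}$ in polynomial time. The Steiner tree and TSP versions follow with a further factor of 2.

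I know of no later improvement of these bounds, and of no simpler proof.

Their proof of the first part generalizes the problem by adding per-client costs. It then runs a greedy loop in which every step recursively solves instances with $h-1$ layers. The analysis is an induction on $h$, with Slavík's partial cover theorem [9] as its base. The inductive step splits into two cases at a tuned threshold and uses brute force for small targets. Their proof of the second part builds nested vertex sets and systems of paths by induction on the layers.

### Results

**Theorem 1.** *Intersection $k$-Facility Location, and hence Intersection $k$-Set Cover, has a deterministic algorithm with running time $N^{h+O(1)}$ and approximation ratio*
$$\rho(k,h)=\sum_{j=1}^{k}\frac1{\lfloor j^{1/h}\rfloor}.$$
*We have $\rho(k,h)\le 4k^{1-1/h}$ for $h\ge2$, and $\rho(k,1)\le 1+\ln k$.*

Since also $\rho(2,h)\le2$, this implies the bound of [3] for every $h\ge1$ and $k\ge2$. For $k=1$ the algorithm is exact. The proof uses no outside result, no recursion and no induction on $h$.

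**Theorem 2.** *For $h\ge2$, Intersection $k$-MST, $k$-Steiner Tree and $k$-TSP have polynomial-time $8k^{1-1/h}$-approximation algorithms.*

The algorithm in Theorem 2 is that of [3], and only the analysis is new. As in [3], it calls Garg's algorithm for ordinary $k$-MST, which also handles $h=1$.

The hardness results of [3] and its results on union problems are separate, and we do not treat them.

Both proofs use the following estimate for $h\ge2$:
$$\sum_{j=1}^k j^{-1/h}\le\int_0^k x^{-1/h}\,dx=\frac{h}{h-1}\,k^{1-1/h}\le 2k^{1-1/h}.\tag{1}$$

## 2. Facility location and set cover

We serve clients in batches. The clients of a batch share at most $h$ facilities, and each client pays in full for any other facility it uses.

Formally, a **batch** is a pair $(A,S)$, where $A$ is a set of at most $h$ facilities, possibly empty, and $S$ is a nonempty set of clients. Its **price** is
$$P(A,S)=\sum_{f\in A}o(f)+\sum_{c\in S}p_A(c),\qquad\text{where}\quad p_A(c)=\sum_{i=1}^h\ \min_{f\in F_i}\Big(w(c,f)+o(f)\cdot\mathbf 1[f\notin A]\Big).$$
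Assigning each client of $S$ to the facilities that attain these minima serves $S$ in all layers at cost at most $P(A,S)$.

> **Algorithm.** While $r>0$ more clients are needed, serve a batch $(A,S)$ of at most $r$ unserved clients that minimizes $P(A,S)/|S|$.

To find this batch, try every $A$, sort the unserved clients by $p_A(c)$, and try every prefix of length $1,\dots,r$. There are at most $N^h$ sets $A$ and at most $k$ rounds, so the running time is $N^{h+O(1)}$.

**Lemma 3.** *When $r$ more clients are needed, the algorithm chooses a batch with $P(A,S)/|S|\le \mathrm{opt}/q$, where $q=\lfloor r^{1/h}\rfloor$.*

*Proof.* Fix an optimal solution. The algorithm has served only $k-r$ clients, so we can choose a set $R$ of $r$ unserved clients from that solution. Call a facility *heavy* if the optimal solution assigns more than $r/q$ clients of $R$ to it, and *light* otherwise. Each layer has at most $q-1$ heavy facilities.

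Group the clients of $R$ according to the set $A$ of heavy facilities to which they are assigned. This partitions $R$ into batches $(A,S_A)$. Bound the total price of these batches by substituting, in each minimum, the facility that the client uses in the optimal solution. Only costs of the optimal solution occur in the resulting sum, and we count how often.

* A connection cost occurs at most once, and $1\le r/q$.
* The opening cost of a light facility occurs once for each client of $R$ assigned to it, so at most $r/q$ times.
* The opening cost of a heavy facility occurs once for each batch whose set $A$ contains it. In each of the other $h-1$ layers, $A$ contains either nothing or one of at most $q-1$ heavy facilities. So there are at most $q^{h-1}\le r/q$ such batches.

The batches therefore have total price at most $(r/q)\,\mathrm{opt}$. They contain $r$ clients in total, so one of them has price at most $\mathrm{opt}/q$ per client. This batch is available to the algorithm. ∎

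*Proof of Theorem 1.* By Lemma 3, a round that reduces the number of needed clients from $r$ to $r-s$ costs at most
$$\frac{s\cdot \mathrm{opt}}{\lfloor r^{1/h}\rfloor}\le\sum_{j=r-s+1}^{r}\frac{\mathrm{opt}}{\lfloor j^{1/h}\rfloor}.$$
Summing over the rounds gives a total cost of at most $\rho(k,h)\cdot\mathrm{opt}$. For $h=1$, $\rho$ is the harmonic sum. For $h\ge2$, apply (1) and the inequality $\lfloor x\rfloor\ge x/2$ for $x\ge1$. ∎

## 3. Trees and tours

Let $d_i$ be the shortest-path distance in layer $i$, and let $d=d_1+\dots+d_h$, where $h\ge2$.

**Lemma 4.** *Let $K$ be a set of $k$ vertices. Suppose that, for each $i$, some closed walk of length $L_i$ in layer $i$ visits all of $K$. Put $L=\sum_iL_i$. Then the complete graph on $K$ has a spanning tree of $d$-length at most $2k^{1-1/h}L$.*

*Proof.* Traverse the $i$th walk at constant speed in one unit of time. Let $x_i(v)\in\mathbb R/\mathbb Z$ be a time at which it visits $v$, taking $x_i(v)=0$ if $L_i=0$. This maps each $v\in K$ to a point $x(v)$ of the torus $(\mathbb R/\mathbb Z)^h$. Write $\|\cdot\|$ for distance on the circle and $\|\cdot\|_\infty$ for its maximum over the coordinates. Then
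$$d(u,v)\le\sum_iL_i\,\|x_i(u)-x_i(v)\|\le L\,\|x(u)-x(v)\|_\infty .$$

Take any $j\ge2$ vertices of $K$, and let $\delta\le1/2$ be the least value of $\|x(u)-x(v)\|_\infty$ over pairs of them. The open cubes of side $\delta$ centered at their images are disjoint, so $j\delta^h\le1$. Hence two of these vertices satisfy $d(u,v)\le Lj^{-1/h}$.

Starting from $K$, repeatedly choose such a pair among the remaining vertices, record the edge $uv$, and delete $u$. Every deleted vertex is joined to a vertex that outlasts it, so the recorded edges form a spanning tree. By (1), its length is at most $L\sum_{j=2}^kj^{-1/h}\le2k^{1-1/h}L$. ∎

*Proof of Theorem 2.* We use Garg's theorem [5]: in a graph with nonnegative edge lengths, one can find in polynomial time a tree on at least $k$ vertices whose length is at most twice the minimum. Apply it to the complete graph on $W$ with lengths $d$, and call the resulting tree $T$.

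For the tree problems, doubling the optimal trees gives closed walks through $k$ common terminals, with $L=2\,\mathrm{opt}$. Lemma 4 and Garg's theorem give $d(T)\le 8k^{1-1/h}\,\mathrm{opt}$. In each layer, replace the edges of $T$ by shortest paths and output a spanning tree of their union. The total cost is at most $\sum_i d_i(T)=d(T)$.

For TSP, the optimal tours themselves give $L=\mathrm{opt}$, so $d(T)\le4k^{1-1/h}\,\mathrm{opt}$. Double $T$, shortcut it to a tour, and use this tour in every layer. The total cost is at most $2d(T)$. ∎

## 4. Sources of the ideas

The accounting by price per client is the classical analysis of greedy set cover, as in Chvátal [2]. Finding the best batch by sorting follows Hochbaum's greedy algorithm for facility location [7]. Charikar et al. [1] used the fact that summing a polynomial bound on the price per client loses no logarithm. Classifying optimal facilities by the number of clients they serve comes from [3].

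The new ingredients in Section 2 are the batch price and the count in Lemma 3. Once $A$ is fixed, the price is a constant plus a sum over clients. The greedy step can therefore be solved exactly, which removes both the recursion and the logarithm. The count then treats all layers at once.

In Section 3, the sum metric and the repeated use of a close pair come from [3]. Gupta, Hajiaghayi, Nagarajan and Ravi [6] had earlier used a sum of two metrics for the $k$-forest problem. The packing and deletion argument is the standard proof that $k$ points in the unit cube have a spanning tree of length $O_h(k^{1-1/h})$. That bound goes back to Few [4]; see also Steele [8]. The observation added here is that the $h$ optimal walks supply coordinates to which this argument applies directly.
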